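\documentclass[prd,eqsecnum,twocolumn,amsfonts]{revtex4}
\usepackage{amsmath}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\tr}{{\rm tr}}

\begin{document}

\title{Uniqueness of the Farhi--Susskind Spectrum in the Unification of
Technicolor and Standard-Model Gauge Symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}

We study the unification of technicolor with the standard model in a simple
group, for arbitrary rank, fermion representations, and chain of symmetry
breaking. We require technicolor to be asymptotically free and the
technifermions to be vectorial under technicolor, color, and electric charge.
For SU($N$) we assume either that color has its usual embedding or that no
fermion has exotic color; for other groups the embedding is unrestricted. We
prove that, if there are any chiral generations, there are exactly two, the
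technicolor group is SU(2), and the chiral technifermions form one mirror
family. For simple technicolor groups we also exclude three generations in
models built on the recently classified higher-level embeddings of the
standard model.

\end{abstract}

\maketitle

\section{Introduction}

Electroweak symmetry breaking may have a dynamical origin, with the observed
scalar boson being a bound state. In technicolor (TC) theories the breaking is
due to a condensate of fermions that feel a new confining force \cite{tc}, and
extended technicolor (ETC) interactions pass it on to the quarks and leptons
\cite{etc}. Such theories have more gauge couplings than the standard model
(SM). One would like to relate all of them by means of a simple group
\beq
G \supset G_{TC}\times G_{SM} \ ,
\label{embed}
\eeq
where $G_{SM}={\rm SU}(3)_c\times{\rm SU}(2)_w\times{\rm U}(1)_Y$.

Farhi and Susskind gave an example with $G={\rm SU}(7)$ and
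$G_{TC}={\rm SU}(2)$, but it has only two generations \cite{fs}. Other early
studies of the problem include Refs.~\cite{fr,dmw}. The spinor of SO(18) gives
three generations if an Sp(4) subgroup confines \cite{grs79,wz}, but this
subgroup is not asymptotically free. It has been doubted that any
four-dimensional model of that kind avoids the difficulty \cite{bbk}.
Christensen and Shrock \cite{tg} analyzed models with
${\rm SU}(N)\supset{\rm SU}(N_{SC})\times{\rm SU}(5)$, antisymmetric tensor
fermions, and $N\le10$. Here the strongly coupled (SC) group contains
$G_{TC}$, and some generations may emerge when it breaks. Chen and Shrock
\cite{cs} treated $N=11$ and 12. They found that the intermediate group that
has to break itself is not asymptotically free, and suggested that this is
generic for $N\ge11$.

Later classifications of simple unified theories \cite{fonseca,atlas,anr} ask
which embeddings and representations reproduce the chiral content of the SM,
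without an additional confining factor. The most recent one, by Agrawal, Nee,
and Reig \cite{anr}, uses constraints that do not depend on the fermion
representation and finds embeddings that do not pass through SU(5).
Difficulties with an extra unbroken nonabelian factor have been met in
particular dark-sector models \cite{dark}.

Here we first prove the suggestion of Ref.~\cite{cs} for all $N\ge11$. This
still leaves many possibilities. One could add conjugate pairs of fermions, use
other representations or groups, or break the intermediate symmetry by some
other mechanism. Our main result is that none of these changes helps. Under the
conditions stated in Sec.~\ref{general}, the chiral spectrum found by Farhi and
Susskind is the only possible one. The proof uses traces of fifth and seventh
order. Such higher-order indices are a standard tool \cite{indices}. The new
step is to show that vectorial technicolor forces them to vanish, apart from one
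class of exceptions, and to combine the resulting sum rules with asymptotic
freedom.

\section{General Structure of Unification Models}
\label{general}

Let $G$ be compact and simple, and let $G_{TC}=\prod_iG_i$ be a product of one
or more nonabelian simple factors. Inclusions of groups refer to their Lie
algebras. We normalize hypercharge by $Q=T_3+Y$ and define
\begin{align}
H&=G_{TC}\times G_{SM} \ , \nonumber\\
H_0&=G_{TC}\times{\rm SU}(3)_c\times{\rm U}(1)_{em} \ .
\end{align}
The fermions are left-handed and form a finite-dimensional representation $R$
of $G$. A representation is called self-conjugate if it is equivalent to its
complex conjugate. Fermions that become massive while $H$ is unbroken form a
self-conjugate representation of $H$. Whatever the chain of breakings, we
therefore have
\beq
R|_H=L\oplus(\mbox{self-conjugate}) \ ,
\label{light}
\eeq
where $L$ comprises the fermions that remain at the TC scale.

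We write $d(\rho)$ for the dimension of a representation and $\ell(\rho)$ for
its index, with $\ell=1$ for the fundamental representation of SU($n$). The
adjoint has $\ell=2h$, where $h$ is the dual Coxeter number. A subscript $i$
refers to the factor $G_i$. Our requirements are as follows.

(i) The technisinglet part of $L$ consists of $N_g\ge1$ SM generations and a
self-conjugate representation of $G_{SM}$.

(ii) $L$ is self-conjugate under $H_0$. This is necessary if the technifermions
are all to acquire dynamical or explicit masses without breaking technicolor,
color, or electromagnetism.

(iii) Each factor of $G_{TC}$ is asymptotically free:
\beq
3b_0^{G_i}=11h_i-\ell_i(L)>0 \ .
\label{af}
\eeq
Scalars can only lower $b_0$, so (\ref{af}) is also necessary when they are
present.

We do not ask that $G$ or any intermediate group be asymptotically free, nor
that $G_{SM}$ lie in an SU(5) subgroup. When $G={\rm SU}(N)$, some further
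condition is unavoidable, as an example in Sec.~\ref{concl} shows. Let $V$ be
the fundamental representation. We use either of the following.

(A) $V$ consists of one color triplet of nonzero electric charge, together with
color singlets. The other quantum numbers of these singlets, and the
representation $R$, are arbitrary.

(B) $R$ is anomaly-free and contains only color singlets, triplets, and
antitriplets. The embedding of $H$ is arbitrary.

The SU($N$) models of Refs.~\cite{tg,cs} satisfy both conditions.

\medskip
{\bf Theorem 1.} {\it Let $G$ be simple and assume (i)--(iii). If
$G={\rm SU}(N)$, assume also (A) or (B). Then $N_g=2$ and
$G_{TC}={\rm SU}(2)$. Apart from a self-conjugate representation of $H$, the
technifermions are TC doublets with the $G_{SM}$ content of one mirror
generation,}
\begin{align}
&(\bar3,2)_{-1/6}+(3,1)_{2/3}+(3,1)_{-1/3}\nonumber\\
&\quad+(1,2)_{1/2}+(1,1)_{-1} \ .
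\label{mirror}
\end{align}

A second result allows the SU(5) of Refs.~\cite{tg,cs} to be replaced by a
unitary group in which color is embedded at a higher level. The condition is
the following.

(C) $V=W\oplus U$, where $G_{TC}$ acts only on $U$ and $G_{SM}$ only on $W$.
Regard $\xi_k=\tr_WX^k$ as polynomials in the generator $X$ of
${\rm SU}(3)_c\times{\rm U}(1)_{em}$. Then $\xi_3$ and $\xi_5$ are nonzero,
and $\xi_4$ is not a multiple of $\xi_2^2$.

\medskip
{\bf Theorem 2.} {\it Let $G={\rm SU}(N)$, let $G_{TC}$ be simple, and assume
(i)--(iii) and (C). Then $N_g\ne3$.}
\medskip

Both proofs are based on the $G$-invariant polynomials
\beq
I_n(X)=\tr_RX^n \ , \qquad n=5,7 \ .
\eeq
A Hermitian Cartan generator of $H$ can be written as
\beq
X=u+y+2wT_3+\theta Y \ .
\eeq
Here $u$ belongs to $G_{TC}$, and $y$ is a color generator with eigenvalues
$y_1,y_2,y_3$ on the triplet. The subgroup $H_0$ corresponds to $w=\theta/2$.
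Odd traces vanish on self-conjugate representations, so (\ref{light}) and (ii)
give
\beq
I_n|_H=\tr_LX^n \ , \qquad I_n|_{H_0}=0 \ .
\label{vanish}
\eeq

A simple group has very few invariants of degrees five and seven, which makes
(\ref{vanish}) a strong constraint. In Secs.~\ref{sun} and \ref{other} we show
that, under the hypotheses of Theorem 1, $I_5=0$ and the model belongs to one
of two classes. In class I, $I_7|_H=0$. In class II,
\beq
I_7|_H=\kappa\,\Big(w^2-\frac{\theta^2}{4}\Big)\,P\,
\prod_{a=1}^3(y_a+q\theta)
\label{classII}
\eeq
with constants $\kappa\ne0$ and $q$, and there are three subclasses:
\begin{align}
{\rm (IIa)}\quad&G_{TC}={\rm SU}(2)^2, &P&=u_1^2-u_2^2 \ ,\nonumber\\
{\rm (IIb)}\quad&G_{TC}={\rm SU}(2), &P&=u^2-w^2 \ ,\nonumber\\
{\rm (IIc)}\quad&G_{TC}={\rm SU}(2), &P&=u^2-q'^2\theta^2 \ .
\end{align}
Here $q'$ is a constant, and for an SU(2) factor $\pm u$ denotes the
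eigenvalues on the doublet. This division into classes does not use (iii).

\section{$N_{SC}\ge6$, Antisymmetric Representations}

We begin with the question left open in Ref.~\cite{cs}. There $N=N_{SC}+5$ and
$R=\sum_kn_k[k]_N\ne0$, where $[k]_N$ is the antisymmetric tensor of rank $k$.
The multiplicities obey anomaly cancellation and
\begin{align}
&n_1=n_3=n_{N-4}=n_{N-2}=0 \ ,\nonumber\\
&N_{gh}=n_2+n_{N-3}=n_4+n_{N-1}\le3 \ ,
\label{csrules}
\end{align}
where $N_{gh}$ counts the SC-singlet generations. The group
${\rm SU}(N-2)_{SCC}$, which contains the SC and color groups, has
\beq
3b_0^{SCC}=11(N-2)-\sum_kn_k\binom{N-2}{k-1} \ .
\eeq
Suppose that $N\ge11$ and $b_0^{SCC}>0$. Since $\binom{N-2}{4}\ge14(N-2)$, we
have $n_k=0$ for $5\le k\le N-5$.

Next, $n_4=0$. For $N\ge12$ this follows from $\binom{N-2}{3}>11(N-2)$. For
$N=11$, $n_4\ge1$ would force $n_8=0$, because $84+36>99$. The anomaly
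condition $7n_2+28n_4=20n_8+n_{10}$ would then violate $n_{10}\le3$.

The anomaly condition now reads
\beq
(N-4)n_2=\tfrac12(N-3)(N-6)n_{N-3}+n_{N-1} \ .
\eeq
With (\ref{csrules}) it gives $2n_2=(N-4)n_{N-3}$, and hence
$N_{gh}=\frac12(N-2)n_{N-3}$. Either $R=0$ or $N_{gh}>3$, which is a
contradiction. Thus the SCC interaction fails to be asymptotically free for
every $N\ge11$.

\section{$G={\rm SU}(N)$, General Representations}
\label{sun}

We first recall why (B) implies that $V$ contains a single color triplet, up to
conjugation (cf. Ref.~\cite{grs78}). Arrange the eigenvalues on $V$ of the
color generator ${\rm diag}(1,-1,0)$ in decreasing order. They are integers,
symmetric about zero. Their partial sums $\sigma_k$ are concave in $k$, with
$\sigma_k=\sigma_{N-k}\ge1$. If $V$ contains two colored multiplets, or one
larger than a triplet, then $\sigma_k\ge\sigma_2\ge2$ for $2\le k\le N-2$. The
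largest eigenvalue in the representation with Dynkin labels $\lambda_k$ is
$\sum_k\lambda_k\sigma_k$, and (B) requires this to be at most 1. Hence $R$
would contain only $V$, $\bar V$, and singlets. Being anomaly-free, it would be
self-conjugate, contrary to (i).

Under either (A) or (B), therefore, $V=3\oplus U$. The triplet is a TC and weak
singlet with some charge $q$. The space $U$ is colorless and carries a faithful
representation of $G_{TC}\times{\rm SU}(2)_w$, so $N\ge7$.

Let a Cartan generator $X$ of $G$ have eigenvalues $x+y_a$ on the triplet; on
$H$ one has $x=q\theta$. Let $E_k$, $B_k$, and $e_k$ be the elementary symmetric
functions of the eigenvalues on $V$, of the eigenvalues on $U$, and of the
$y_a$, respectively. Then $B_1=-3x$ and
\beq
\sum_kE_kt^k=\big[(1+xt)^3+e_2t^2(1+xt)+e_3t^3\big]\sum_kB_kt^k .
\label{gen}
\eeq
The $E_k$ with $k\ge2$ generate the invariants of SU($N$), so
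\begin{align}
I_5&=\alpha'E_5+\beta'E_2E_3 \ ,\nonumber\\
I_7&=\alpha E_7+\beta E_2E_5+\gamma E_3E_4+\delta E_2^2E_3 \ .
\end{align}
On $H_0$ the variables $e_2$ and $e_3$ are algebraically independent of each
other and of $u$ and $\theta$. The coefficient of each monomial in $e_2,e_3$
must therefore vanish there. Note that $B_2=-\frac12\tr_Uu^2\not\equiv0$ at
$\theta=0$.

In $I_5$, the coefficient of $e_2e_3$ is $\beta'$, so $\beta'=0$. The
coefficient of $e_3$ is then $\alpha'B_2$, so $\alpha'=0$. Hence $I_5$ vanishes
on all of $G$.

In $I_7$, the coefficient of $e_2^2e_3$ is $\delta$, so $\delta=0$. The
coefficient of $e_3^2$ is $-3x\gamma$. Under (A) this gives $\gamma=0$.

Under (B) we reach the same conclusion even if $q=0$. Write $X=y+z$, where $z$
is any Cartan generator of $G$ that commutes with color. Let $\mu(z)$ be the sum
of the eigenvalues of $z$ over the triplets and antitriplets in $R$. The terms
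linear in $z$ in $I_5$ and $I_7$ are $5\mu(z)\,\tr\,y^4$ and
$7\mu(z)\,\tr\,y^6$. The first vanishes, so the second does too. Choosing $z$
with $x\ne0$ gives $\gamma=0$.

The coefficient of $e_2e_3$ is now $\beta B_2$. Thus $\beta=0$ and
$I_7=\alpha E_7$. If $\alpha=0$, the model is in class I. Otherwise the
coefficients of $e_3$ and $e_2$, which are $\alpha B_4$ and
$\alpha(B_5+xB_4)$, give
\beq
B_4=B_5=0\quad\mbox{on }H_0 \ .
\label{b45}
\eeq
The polynomial $B(t)=\sum_kB_kt^k$ has only real roots, and $B(0)=1$. By
(\ref{b45}) its degree is not 4. If the degree were 5 or more, its fourth
derivative would have a multiple root at $t=0$. By Rolle's theorem, a multiple
root of a derivative of a real-rooted polynomial is a root of the polynomial
itself. This contradicts $B(0)=1$. Hence $U$ has at most three nonzero weights
under $H_0$, counted with multiplicity.

A nontrivial TC multiplet supplies at least two such weights, and at least four
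if it is also a weak nonsinglet. The weak nonsinglets in $U$ are therefore
technisinglets. A weak multiplet of dimension $d$ supplies at least $d-1$
charged components. Since both kinds of multiplet occur, $U$ consists of
\begin{itemize}
\item one weak doublet with $Y=\pm1/2$;
\item one multiplet of $G_{TC}={\rm SU}(2)$, which is a doublet of some charge
$q'$ or a neutral triplet;
\item singlets of $H$.
\end{itemize}
There are exactly seven nonzero weights of $H$ in $V$, and $E_7$ is their
product. This is subclass (IIc).

\section{$G={\rm SO}(4k+2)$ and $G={\rm E}_6$}
\label{other}

Requirement (i) implies that $G$ has complex representations, so these are the
only remaining cases. We use the standard degrees of the basic invariants and
standard branching rules \cite{indices,slansky}.

Every odd-degree invariant of SO($4k+2$) is a multiple of the Pfaffian, Pf,
which has degree $2k+1$. The Pfaffian is the product of one weight from each
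pair $\pm\lambda$ in the vector representation. For $k\ge4$ we have $I_5=I_7=0$
at once.

For SO(10), both $I_5$ and $I_7$ are multiples of Pf. The centralizer of color
must contain $G_{TC}\times{\rm SU}(2)_w$. Hence the vector consists of
$3+\bar3$ and four color singlets, and
$G_{TC}\times{\rm SU}(2)_w={\rm SO}(4)$. Then
${\rm Pf}\propto(u^2-w^2)\prod_a(y_a+q\theta)$, which does not vanish on $H_0$.
Since the only available invariants are Pf and ${\rm Pf}\,\tr X^2$,
Eq.~(\ref{vanish}) gives $I_5=I_7=0$.

For SO(14), $I_5=0$ and $I_7\propto{\rm Pf}$. The colored part of the vector is
$3+\bar3$, $8$, $2(3+\bar3)$, $6+\bar6$, or $8+3+\bar3$. In the last three cases
the centralizer of color does not contain two commuting SU(2) groups. In the
second, the octet supplies a zero weight of $H$, so the model is in class I.

In the first case there remains a real colorless space of dimension 8. The model
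is in class I unless one of its weights vanishes on $H_0$ but not on $H$. Such a
weight has zero TC component and $T_3=-Y\ne0$. Its multiplet is accompanied by
the conjugate multiplet and so has dimension at most 4. A nontrivial TC
representation with a zero weight has dimension at least 3, so this weak
nonsinglet is a technisinglet. Since $G_{TC}$ needs at least three further real
dimensions, it is a weak doublet with $Y=\pm1/2$.

We thus obtain (\ref{classII}), with $P$ the Pfaffian of the last four
dimensions, on which $G_{TC}$ acts faithfully. If $G_{TC}={\rm SO}(4)$, we have
subclass (IIa). If $G_{TC}$ is the diagonal SO(3), then $P=0$ and the model is
in class I. Otherwise $G_{TC}$ is one SU(2) factor of SO(4). We then have (IIb)
if ${\rm SU}(2)_w$ acts through the other factor, and (IIc) if it does not.

For ${\rm E}_6$, color commutes with the maximal torus of
$G_{TC}\times{\rm SU}(2)_w\times{\rm U}(1)_Y$, which has dimension at least 3.
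It therefore lies in a subalgebra of rank at most 3 generated by roots, which we
may take to be $A_2$ or $A_3$. In either case color is itself an $A_2$ generated
by roots. All of these are conjugate, with centralizer
${\rm SU}(3)_L\times{\rm SU}(3)_R$ and
\beq
27=(3,3,1)+(\bar3,1,\bar3)+(1,\bar3,3) \ .
\eeq
SU(3) does not contain two commuting nonabelian subgroups. We may therefore take
${\rm SU}(2)_w\subset{\rm SU}(3)_L$ and $G_{TC}\subset{\rm SU}(3)_R$. Then
$\tr_{27}X^5$ contains the nonzero term $-10\,\tr\,y^3\,\tr\,u^2$ on $H_0$. The
only invariants of degrees five and seven are $\tr_{27}X^5$ and its product with
$\tr X^2$. Hence $I_5=I_7=0$.

\section{Sum Rules and Asymptotic Freedom}
\label{rules}

Denote the irreducible multiplets in $L$ by $(\rho;r,s)_Y$, where $\rho$, $r$,
and $s$ refer to technicolor, color, and weak isospin. We say that $\rho$ and
$\bar\rho$ are of the same type. Let $M_\rho$ be the direct sum of the $(r,s)_Y$
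over all multiplets of type $\rho$, and let $m_\rho=\dim M_\rho$. By (ii),
$M_\rho$ is self-conjugate under color and electric charge. Requirement (iii)
becomes
\beq
\sum_\rho m_\rho\,\ell_i(\rho)<11h_i \ .
\label{budget}
\eeq
Sums over $\rho$ will always run over nontrivial types. Define
\beq
c_\rho=\sum_{M_\rho}\ell(r)\ell(s)Y \ ,\qquad
a_\rho=\sum_{M_\rho}d(r)\ell(s)Y \ ,
\eeq
where these sums run over irreducible SM multiplets. The terms of order
$y^2w^2\theta$ and $u^2w^2\theta$ in $I_5=0$ give
\begin{align}
\frac{N_g}{6}+\sum_\rho d(\rho)\,c_\rho&=0 \ ,\label{s1}\\
\sum_\rho\ell_i(\rho)\,a_\rho&=0 \ .\label{s2}
\end{align}
In class I, the terms of order $u^2y^2w^2\theta$ and $u^4w^2\theta$ in $I_7$
give in addition
\begin{align}
\sum_\rho\ell_i(\rho)\,c_\rho&=0 \ ,\label{s3}\\
\sum_\rho a_\rho\,\tr_\rho u^4&=0 \ .\label{s4}
\end{align}

We need two lower bounds on $m_\rho$. Suppose that $M_\rho$ contains a colored
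weak nonsinglet. If its color representation $r$ is complex, there are equally
many components in $\bar r$, so $m_\rho\ge4d(r)$. This is 12 for triplets and at
least 24 otherwise. If $r$ is real, then $m_\rho\ge16$. In particular,
\beq
c_\rho\ne0\quad\Longrightarrow\quad m_\rho\ge12 \ .
\label{twelve}
\eeq
Suppose further that $c_\rho\ne0$, $a_\rho=0$, and $m_\rho<16$. All colored weak
nonsinglets are then triplets or antitriplets, and they contribute $3c_\rho$ to
$a_\rho$. There must be a colorless weak nonsinglet with $Y\ne0$ to cancel this.
A lone doublet with $Y\ne0$ does not have a symmetric set of electric charges,
so there are at least three colorless components. Hence
\beq
c_\rho\ne0,\ a_\rho=0\quad\Longrightarrow\quad m_\rho\ge15 \ .
\label{fifteen}
\eeq

For a simple TC group, a type with $m_\rho\ge12$ must have $\ell(\rho)<h$. The
representations with this property are known \cite{ave,slansky} and are listed
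in Table~\ref{small}. Two different types $\rho,\sigma$ can both have $m\ge12$
only if $12[\ell(\rho)+\ell(\sigma)]<11h$. By the table, this happens only for
the eight-dimensional representations of SO(8) and for the pairs
\begin{align}
&{\rm SU}(n):\ [1]_n,\ [2]_n\quad(4\le n\le11) \ ,\nonumber\\
&{\rm SO}(7):\ 7,\ 8 \ ,\qquad {\rm SO}(9):\ 9,\ 16 \ ,\nonumber\\
&{\rm SO}(10):\ 10,\ 16 \ .
\label{pairs}
\end{align}
For each pair in (\ref{pairs}),
\beq
\ell(\rho)+\ell(\sigma)\ge\tfrac34h \ ,
\label{threequarters}
\eeq
and every other nontrivial type of the same group has $\ell\ge h$.

\section{Models of Class I}

We show that this class is empty. Call a type active if $c_\rho\ne0$.

An active type is charged under only one factor of $G_{TC}$. To see this,
suppose that it has nontrivial components $\rho_1$ and $\rho_2$ under $G_1$ and
$G_2$. Every nontrivial representation of a simple group has dimension at least
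$h$. Equations (\ref{budget}) and (\ref{twelve}) for $G_1$ then give
$d(\rho_2)<h_1\le d(\rho_1)$. For $G_2$ they give the opposite inequality.

Suppose that, for each factor, all its active types had the same ratio $d/\ell$.
Then (\ref{s3}) would make the sum in (\ref{s1}) vanish, and $N_g$ would be
zero. Hence some factor $G_i$ has two active types $\rho,\sigma$ with different
ratios. They must form one of the pairs (\ref{pairs}).

From here on, regard $L$ as a representation of $G_i\times G_{SM}$ only, and
define the types accordingly. The results of Sec.~\ref{rules} for this factor
keep their form. The values of $c_\rho$ and $c_\sigma$ are unchanged, because
types charged under several factors are not active.

A third type $\tau$ with $a_\tau\ne0$ would have $m_\tau\ge2$ and
$\ell(\tau)\ge h$. By (\ref{threequarters}), the left side of (\ref{budget})
would be at least $9h+2h$, which is not allowed. Equation (\ref{s4}) thus
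reduces to
\beq
a_\rho\,\tr_\rho u^4+a_\sigma\,\tr_\sigma u^4=0 \ .
\eeq
These two quartic polynomials are linearly independent. For SU($n$),
\beq
\tr_{[2]}u^4=(n-8)\,\tr_{[1]}u^4+3(\tr_{[1]}u^2)^2 \ ,
\eeq
and $\tr_{[1]}u^4$ is independent of $(\tr_{[1]}u^2)^2$ when $n\ge4$. For
SO($n$), the vector trace is $2\sum_ju_j^4$, whereas the spinor trace contains
$u_1^2u_2^2$.

It follows that $a_\rho=a_\sigma=0$. By (\ref{fifteen}) and
(\ref{threequarters}), the left side of (\ref{budget}) is then at least
$45h/4>11h$. This contradiction excludes class I.

\section{Models of Class II}

In subclass (IIa), Eqs.~(\ref{budget}) and (\ref{twelve}) allow only the types
$(2,1)$ and $(1,2)$ to be active. Since $I_7$ vanishes at $u_1=u_2$, its term of
order $u^2y^2w^2\theta$ gives $c_{(2,1)}+c_{(1,2)}=0$. Then (\ref{s1}) gives
$N_g=0$, so this subclass is excluded.

In the other two subclasses $G_{TC}={\rm SU}(2)$, and the left side of
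(\ref{budget}) is at most 21. Only the doublet can be active, and by (\ref{s1})
it must be. Thus $12\le m_2\le21$. The only other possible type is the triplet,
with $\ell=4$ and $m_3\le2$. An SM representation of dimension at most 2 with
symmetric electric charges is self-conjugate, so we can disregard this type. It
remains to determine $M_2$.

We first treat its colored part. By the counting that led to (\ref{twelve}), the
only possible weak nonsinglet with exotic color is $(8,2)_Y$. It would leave at
most five other components, all colorless. Requirement (ii) would then force
$Y=0$ and $c_2=0$, so it does not occur. Triplets and antitriplets therefore
take up at least 12 components. This leaves room for at most one further colored
multiplet, a neutral octet, which is self-conjugate.

Counting weak components, $M_2$ has equally many triplets and antitriplets, and
at most three of each. Let $\nu_j$ be the number of multiplets $(3,j)$ minus the
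number of multiplets $(\bar3,j)$, for weak dimension $j=2,3$. Then
$|\nu_2|\le1$. At $\theta=0$, the part of $\tr_Le^X$ that is cubic in $y$ is
$\frac16\Psi\,\tr\,y^3$, where
\begin{align}
\Psi={}&(N_g+2\nu_2\cosh u)(2\cosh w-2)\nonumber\\
&+2\nu_3\cosh u\,(2\cosh2w-2) \ .
\end{align}
Since $I_5=0$, the quadratic part of $\Psi$ vanishes:
\beq
N_g+2\nu_2+8\nu_3=0 \ .
\label{nu}
\eeq
Using this, the quartic part is
\beq
2\nu_3w^4-\tfrac12N_g\,u^2w^2 \ .
\eeq
By (\ref{classII}) it must be a multiple of $w^2P$ at $\theta=0$.

In subclass (IIb) this requires $N_g=4\nu_3$, and then $\nu_2=-6\nu_3$ by
(\ref{nu}). Since $|\nu_2|\le1$, we get $N_g=0$, which is excluded. In subclass
(IIc) it requires $\nu_3=0$. Equation (\ref{nu}) then gives
\beq
N_g=2 \ ,\qquad\nu_2=-1 \ .
\eeq
With at most three triplets and three antitriplets, the only colored weak
nonsinglet is thus a single $(\bar3,2)_Y$. Equation (\ref{s1}) fixes $Y=-1/6$.
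By (ii), the colored part of $M_2$ is the first line of (\ref{mirror}), up to a
self-conjugate representation.

We now treat the colorless part $\Lambda$ of $M_2$, which has dimension at
most~9. Under $G_{SM}$ the colored part of $L$ is self-conjugate, since it has
two generations of quarks and two of mirror quarks. Hence $I_7$ is independent
of $y$ at $u=0$. By the factorized form (\ref{classII}), it must vanish at
$u=0$. Define
\beq
\Lambda'=\Lambda\oplus(1,2)_{-1/2}\oplus(1,1)_1 \ .
\eeq
Under $G_{SM}$, the colorless part of $L$ is two copies of $\Lambda'$ plus a
self-conjugate representation. The traces of orders five and seven therefore
vanish on $\Lambda'$. With $\ell'(s)=8\,\tr_sT_3^4$, we obtain
\begin{align}
\sum_{\Lambda'}\ell(s)Y^k&=0 \ ,\qquad k=1,3,5 \ ,\label{m1}\\
\sum_{\Lambda'}\ell'(s)Y^k&=0 \ ,\qquad k=1,3 \ .\label{m2}
\end{align}
The case $k=1$ of (\ref{m1}) comes from (\ref{s2}), to which the techniquarks
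contribute $-1/2$.

For a weak multiplet of dimension $d$, the difference
$\ell'-\ell=d(d^2-1)(d^2-4)/10$ vanishes for $d\le2$ and increases strictly
thereafter. Subtracting (\ref{m1}) from (\ref{m2}) gives two equations for the
multiplets with $d\ge3$, of which there are at most three. If there is one, it
has $Y=0$. If there are two, either both have $Y=0$ or they have equal $d$ and
opposite $Y$. If there are three, they are triplets with $\sum Y=\sum Y^3=0$, so
their hypercharges are $0,Y,-Y$. In every case they form a self-conjugate set.

There are at most five doublets in $\Lambda'$. By (\ref{m1}) and Newton's
identities, the odd elementary symmetric functions of their hypercharges vanish.
These hypercharges are therefore symmetric about zero. Finally, $\Lambda'$ has
symmetric electric charges, so its weak singlets are also a self-conjugate set.
Thus $\Lambda'$ is self-conjugate, and $\Lambda$ is the second line of
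(\ref{mirror}) up to a self-conjugate representation. This completes the proof
of Theorem 1.

\section{$G={\rm SU}(N)$, Higher-Level Embeddings}

We now assume (C) and take $G_{TC}$ to be simple. Put $p_k=\tr_VX^k$. On $H$ one
has $p_k=\xi_k+\eta_k$, where $\eta_k=\tr_Uu^k$ and $\xi_k$ depends only on the
SM generators. With new constants, write
\begin{align}
I_5&=\alpha'p_5+\beta'p_2p_3 \ ,\nonumber\\
I_7&=\alpha p_7+\beta p_2p_5+\gamma p_3p_4+\delta p_2^2p_3 \ .
\end{align}
The part of $I_5$ quadratic in $u$ is $\beta'\eta_2\xi_3$. It vanishes on $H_0$,
so $\beta'=0$. Then $\xi_5\not\equiv0$ gives $\alpha'=0$, and $I_5=0$. The part
of $I_7$ cubic in $u$ is
\beq
\eta_3\,(\gamma\xi_4+\delta\xi_2^2) \ .
\label{cubic}
\eeq
Its vanishing on $H_0$ implies $\eta_3=0$ or $\gamma=\delta=0$. In either case
it vanishes on all of $H$.

Let $A(r)$ be the color anomaly coefficient, with $A(3)=1$, and define the
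integers $f_\rho=\sum_{M_\rho}A(r)\ell(s)$. The term of order $y^3w^2$ in $I_5$
gives
\beq
N_g+\sum_\rho d(\rho)\,f_\rho=0 \ .
\label{s5}
\eeq
As in Sec.~\ref{rules}, $f_\rho\ne0$ implies $m_\rho\ge12$. Moreover,
$|f_\rho|\ge2$ implies $m_\rho\ge18$. Indeed, for $m_\rho<18$ only triplets and
antitriplets contribute, and there are at most two of each.

Suppose that $N_g=3$ and that several types have $f_\rho\ne0$. The greatest
common divisor of their dimensions must divide 3. This excludes SO(8), and of
the pairs (\ref{pairs}) it leaves those of SU(6), SO(7), and SO(9). If either
type had $|f_\rho|\ge2$, the left side of (\ref{budget}) would be at least 66,
60, and 84, respectively, whereas $11h$ is 66, 55, and 77. Hence both have
$|f_\rho|=1$. But none of $\pm6\pm15$, $\pm7\pm8$, and $\pm9\pm16$ equals $-3$.

There is therefore only one such type, and its dimension is 3. By
Table~\ref{small}, $G_{TC}={\rm SU}(3)$ and $f_3=-1$. All colored weak
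nonsinglet technifermions are TC triplets or antitriplets. Since this type is
complex, (ii) and (\ref{budget}) give $4d(r)\le32$ for each of them. Up to
conjugation, $r$ is then 3, 6, or 8, with $(\ell,A)=(1,1)$, $(5,7)$, or $(6,0)$.
In each case $\ell(r)\equiv A(r)$ mod 2.

The term of order $u^3y^2w^2$ in $I_7$ is a nonzero multiple of
$\sum\pm\ell(r)\ell(s)$, where the sign distinguishes TC triplets from
antitriplets. This sum is congruent to $f_3$ mod 2, so it is not zero. That
contradicts the vanishing of (\ref{cubic}) and proves Theorem 2.

Reference \cite{anr} shows that three-generation SU($n$) theories with fermions
of at most two indices have five families of embeddings, up to added singlets.
Two of these were known before \cite{gg,fonseca}. Under color and electric
charge, the defining representation of each family reduces to
\beq
W=j\,(3_q+1_{-3q})+j'\,(\bar3_{-q}+1_{3q})+\mbox{singlets} \ ,
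\eeq
with $j\ne j'$ and $q=-1/3$ or $1/6$. On $3_q+1_{-3q}$, color and charge span
the whole Cartan subalgebra of SU(4). Hence $\xi_k=[j+(-1)^kj']\,\tr_4X^k$, and
(C) holds. Theorem 2 thus applies to all five families when they are enlarged by
SM-neutral indices that carry technicolor.

\section{Discussion and Conclusions}
\label{concl}

The spectrum in Theorem 1 does occur. Under
${\rm SU}(2)_{TC}\times{\rm SU}(5)$, the SU(7) fermions $[2]_7+[4]_7+[6]_7$ of
Ref.~\cite{fs} give
\beq
2(1,10+\bar5)+(2,\overline{10}+5+1)+(1,1) \ ,
\eeq
with $b_0^{TC}=2$. The following three examples show that (ii), (iii), and the
extra condition for SU($N$) are each needed.

First, the SU(8) model $2[2]_8+[\bar3]_8+3[\bar1]_8$ of Ref.~\cite{tg} has
$N_g=3$. Its ${\rm SU}(3)_{TC}$ technifermions are
\beq
(\bar3,\overline{10})+2(3,5)+(3,\bar5)+5(\bar3,1) \ .
\eeq
Technicolor is asymptotically free, and it is vectorial when considered alone.
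However, the states of charge $\pm2/3$ have no conjugate partners, so (ii)
fails.

Second, the SO(18) spinor decomposes under ${\rm Sp}(4)\times{\rm SO}(10)$ as
$3(1,16)+(5,16)+2(4,\overline{16})$ \cite{grs79,wz}. It satisfies (i) and (ii).
As a check, the sum rules (\ref{s1}) and (\ref{s3}) become $3+5-8=0$ and
$2-2=0$. It violates (iii), since $\ell(L)\ge60>33$.

Third, take $G={\rm SU}(18)$ with $V=(1,16)+(2,1)$ under
${\rm SU}(2)_{TC}\times{\rm SO}(10)$. This adapts an embedding of
Ref.~\cite{fonseca}. The anomaly-free set $[\bar2]_{18}+14[1]_{18}$ gives
$L=14(1,16)+(2,\overline{16})$. It satisfies (i)--(iii) with $N_g=14$, but none
of (A), (B), and (C). We have not determined whether three generations can occur
for SU($N$) embeddings outside the hypotheses of our two theorems.

The sum rules (\ref{s1}) and (\ref{s5}) follow from $I_5=0$ alone. They hold for
all of the embeddings treated here, whether or not technicolor is asymptotically
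free, and they show that there must be colored technifermions that are chiral
under $H$. This excludes the unification of models with only colorless
technifermions. It also excludes any unbroken nonabelian sector whose fermions
are vectorial under $H$, as in many composite-Higgs and dark-color models. If
all technifermions are fundamentals or antifundamentals of SU($N_{TC}$),
Eq.~(\ref{s5}) shows that $N_{TC}$ must divide $N_g$.

In summary, the failures found case by case in Refs.~\cite{tg,cs} cannot be
repaired by a larger group, a different fermion content, or different ETC
dynamics. A three-generation theory with a simple unified group would need an
SU($N$) model outside the hypotheses of Theorems 1 and 2, which necessarily has
fermions of exotic color, or would have to give up one of our general
assumptions. For example, Eq.~(\ref{light}) need not hold if the quarks and
leptons are composite or if their chirality arises from extra dimensions.

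\begin{table}
\caption{\footnotesize{All nontrivial irreducible representations of simple
groups with $\ell<h$, up to conjugation \cite{ave,slansky}. We identify SO(5)
with Sp(4) and SO(6) with SU(4). The group ${\rm E}_8$ has no such
representation.}}
\begin{center}
\begin{tabular}{|c|c|c|c|} \hline\hline
group & $h$ & dimension & $\ell$ \\ \hline
SU($n$), $n\ge2$   & $n$   & $n$          & 1     \\
SU($n$), $n\ge4$   & $n$   & $n(n-1)/2$   & $n-2$ \\ \hline
Sp($2n$), $n\ge2$  & $n+1$ & $2n$         & 1     \\
Sp(4)              & 3     & 5            & 2     \\ \hline
SO($n$), $n\ge7$   & $n-2$ & $n$          & 2     \\
SO(7)              & 5     & 8            & 2     \\
SO(8)              & 6     & $8_s$, $8_c$ & 2     \\
SO(9)              & 7     & 16           & 4     \\
SO(10)             & 8     & 16           & 4     \\
SO(11)             & 9     & 32           & 8     \\
SO(12)             & 10    & $32$, $32'$  & 8     \\ \hline
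${\rm G}_2$        & 4     & 7            & 2     \\
${\rm F}_4$        & 9     & 26           & 6     \\
${\rm E}_6$        & 12    & 27           & 6     \\
${\rm E}_7$        & 18    & 56           & 12    \\ \hline\hline
\end{tabular}
\end{center}
\label{small}
\end{table}

\end{document}
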